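\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,indentfirst,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{A short proof of the asymptotic stability of large spherically symmetric flows of a viscous polytropic gas outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Liang's theorem on spherically symmetric flows of a viscous, heat-conducting ideal gas outside a ball in $\mathbb{R}^n$, $n\ge2$. For initial data of any size, density and temperature stay between positive constants, the weighted $H^1$ norm stays bounded, and the flow converges uniformly to equilibrium. The main point is a change of the weight $1/\te$ in the entropy identity at high temperatures. It shows in a few lines that the unweighted viscous dissipation is integrable in time. One parabolic estimate, applied to the velocity and then to the temperature, gives the upper bound of the temperature together with the weighted estimates.
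\end{abstract}

\section{Introduction}

Let $\Pi=\{\xi\in\mathbb{R}^n:|\xi|>1\}$, $n\ge2$. The density $\rho$, velocity $\bu$ and absolute temperature $\te$ of a viscous polytropic ideal gas filling $\Pi$ obey
\begin{equation}\label{euler}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
\rho(\bu_t+\bu\cdot\nabla\bu)+R\nabla(\rho\te)=\mu\Delta\bu+(\mu+\lambda)\nabla\dv\bu,\\
c_v\rho(\te_t+\bu\cdot\nabla\te)+R\rho\te\dv\bu=\ka\Delta\te+\lambda(\dv\bu)^2+2\mu|\mathbb{D}\bu|^2,
\end{cases}
\end{equation}
where $\mathbb{D}\bu$ is the symmetric part of $\nabla\bu$. The constants $R,c_v,\ka,\mu$ and $2\mu+n\lambda$ are positive. The gas adheres to $\partial\Pi$, and no heat crosses it.

We are interested in flows for which $\rho$ and $\te$ depend only on $r=|\xi|$ and $t$, and $\bu=u(r,t)\xi/r$. Put
\[
m=n-1,\qquad \beta=2\mu+\lambda>0,\qquad v=1/\rho .
\]
In the mass coordinate $x=\int_1^r y^{m}\rho(y,t)\,dy\in\om=(0,\infty)$, the system \eqref{euler} reads
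\begin{equation}\label{eq}
\begin{aligned}
&v_t=(r^{m}u)_x,\\
&u_t=r^{m}\sigma_x,\qquad \sigma=\frac{\beta(r^mu)_x-R\te}{v},\\
&c_v\te_t=\ka\Big(\frac{r^{2m}\te_x}{v}\Big)_x+(r^{m}u)_x\sigma-2\mu m(r^{m-1}u^2)_x ,
\end{aligned}
\end{equation}
and the radius $r=r(x,t)$ satisfies
\begin{equation}\label{r}
r_t=u,\qquad r^mr_x=v,\qquad r^n=1+n\int_0^xv(y,t)\,dy\ge1 .
\end{equation}
The initial, boundary and far-field conditions are
\begin{equation}\label{bc}
\begin{gathered}
(v,u,\te)|_{t=0}=(v_0,u_0,\te_0),\qquad u(0,t)=\te_x(0,t)=0,\\
\lim_{x\to\infty}(v,u,\te)(x,t)=(1,0,1).
\end{gathered}
\end{equation}

The theory for large data goes back to Kazhikhov and Shelukhin \cite{KS}, who treated one-dimensional flows in a bounded interval. The exterior problem \eqref{eq}--\eqref{bc} was solved globally in time by Jiang \cite{J96}, whose paper is written for $n=2,3$. We recall the result in the form given in \cite[Theorem 1.1]{L}.

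\begin{theorem}[Global existence]\label{t1}
Let the initial data be compatible with \eqref{bc}, and let
\begin{equation}\label{data}
\begin{gathered}
v_0-1,\ u_0,\ \te_0-1,\ r^m\partial_xv_0,\ r^m\partial_xu_0,\ r^m\partial_x\te_0\in L^2(\om),\\
\inf_\om v_0>0,\qquad\inf_\om\te_0>0 .
\end{gathered}
\end{equation}
Then \eqref{eq}--\eqref{bc} has a unique global solution such that, for every $T>0$, the functions $v$ and $\te$ lie between positive constants (depending on $T$) on $\overline\om\times[0,T]$, and
\begin{gather*}
v-1,\,u,\,\te-1\in L^\infty(0,T;H^1(\om)),\qquad v_t,\,r^mu_x,\,r^m\te_x\in L^\infty(0,T;L^2(\om)),\\
v_{xt},\,u_t,\,\te_t,\,r^{2m}u_{xx},\,r^{2m}\te_{xx}\in L^2(0,T;L^2(\om)).
\end{gather*}
\end{theorem}

For $n\ge3$, Jiang \cite{J96} bounded $v$ independently of time, and Nakamura and Nishibata \cite{NN} proved asymptotic stability. For one-dimensional flows in unbounded domains, the uniform bounds of $v$ are due to Jiang \cite{J99,J02}, and those of $\te$ to Li and Liang \cite{LL}. Liang \cite{L} adapted these methods to the exterior problem and obtained the following theorem, which includes the case $n=2$.

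\begin{theorem}[Large-time behavior]\label{t2}
Let $n\ge2$, assume \eqref{data}, and let $(v,u,\te)$ be a solution with the properties listed in Theorem \ref{t1}. Then
\begin{equation}\label{main1}
\begin{aligned}
\sup_{t\ge0}&\Big(\|(v-1,u,\te-1)(t)\|_{L^2(\om)}+\|r^{n-1}(v_x,u_x,\te_x)(t)\|_{L^2(\om)}\Big)\\
&+\int_0^\infty\Big(\|r^{2(n-1)}u_{xx}\|_{L^2(\om)}^2+\|r^{2(n-1)}\te_{xx}\|_{L^2(\om)}^2\Big)dt\le C
\end{aligned}
\end{equation}
and
\begin{equation}\label{main2}
C^{-1}\le v\le C,\qquad C^{-1}\le\te\le C\qquad\text{on }\overline\om\times[0,\infty),
\end{equation}
where $C$ depends only on $\mu,\lambda,R,c_v,\ka,n$ and on the norms and infima in \eqref{data}. Furthermore,
\begin{equation}\label{main3}
\lim_{t\to\infty}\|(v-1,u,\te-1)(t)\|_{C(\overline\om)}=0 .
\end{equation}
\end{theorem}

Our purpose is to prove Theorem \ref{t2} more simply. The longest part of \cite{L} is an $L^2$ estimate of $\te-1$. As in \cite{LL}, it couples three multipliers, namely $(\te-2)_+$, $u(\te-2)_+$ and $u^3$. The same scheme is still used for constant conductivity in the recent one-dimensional works \cite{WZ,ZZ}. In \cite{L} it is followed by six estimates of derivatives, three without and three with the weight $r^{n-1}$. We shorten the argument in three ways.

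First, we do not need the $L^2$ estimate. We write the entropy identity with a general weight $k(\te)$ in place of $1/\te$, and choose $k$ to decrease to a \emph{positive} limit. This creates a single error term, supported where $\te>4$, which the usual entropy dissipation controls. We obtain at once the integrability in space and time of the viscous dissipation and of $\te^{-3/2}(r^m\te_x)^2$ (Lemma \ref{key}).

Second, we estimate each first derivative only once, with its weight, and allow the loss of a power of $M=\sup\te$. The velocity and the temperature are covered by the same lemma. The outcome is $(M-2)_+^3\le CM^{9/4}$, which bounds $M$.

Third, in the local formula for $v$ we use only that the geometric term is nonnegative and bounded. Its integrability in time, which is a separate step in \cite{L}, is not required.

Several ingredients are borrowed. The formula for $v$ is Jiang's localization \cite{J99,J02} of the one in \cite{KS}, used for the present problem in \cite{L}. The multiplier for $v_x$ goes back to Kanel' \cite{K}, and closing the estimates through powers of $\sup\te$ is also done in \cite{LL,L}. In one dimension, lower bounds of $v$ from time intervals of fixed length appear in \cite{WZ,ZZ}. The comparison argument of Lemma \ref{low}, started at a time of bounded dissipation, appears in Wang and Zhang \cite{WZ}. Bounded multipliers are a classical tool for parabolic equations with $L^1$ sources \cite{BG}, and a modified entropy is used in thermoviscoelasticity by Winkler \cite{W}. The closest precedent for Lemma \ref{key} that we know is due to Li and Xu \cite{LX}. They bound the viscous dissipation with the multiplier $(1-2/\te)_+$ when the conductivity is $\te^b$, $b\ge1$, and return to the scheme of \cite{LL} when $b<1$. None of the estimates in these papers is assumed below.

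\begin{remark}
The proof applies without change to solutions in the same class with $\te(0,t)=1$ in place of $\te_x(0,t)=0$.
\end{remark}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\om)$ and $L^\infty(\om)$, and often use $\|f\|_\infty^2\le2\|f\|\,\|f_x\|$ for $f\in H^1(\om)$. The letters $C,K$ denote positive constants with the dependence stated in Theorem \ref{t2}; they never depend on time.

Section 2 contains the weighted entropy identity. We bound $v$ in Section 3. The lower bound of $\te$ and the key dissipation estimate are proved in Section 4. Section 5 treats the derivatives and the upper bound of $\te$, and Section 6 concludes the proof.

\section{Preliminaries}

Set
\begin{gather*}
Df=r^mf_x,\qquad Lf=\Big(\frac{r^mDf}{v}\Big)_x,\qquad w=(r^mu)_x,\qquad p=\frac{R\te}{v},\\
\Phi=\frac{\beta w^2}{v}-2\mu m(r^{m-1}u^2)_x .
\end{gather*}
Then $Dr=v$, $\sigma=\beta w/v-p=\beta(\ln v)_t-p$, and \eqref{eq} becomes
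\begin{equation}\label{sys}
v_t=w,\qquad u_t=\beta D(w/v)-Dp,\qquad c_v\te_t=\ka L\te+\Phi-pw .
\end{equation}
With $a=Du/v$ and $b=u/r$ we have $w/v=a+mb$ and
\[
\Phi/v=\lambda(a+mb)^2+2\mu(a^2+mb^2).
\]
Since $(a+mb)^2\le n(a^2+mb^2)$ and $\min\{\mu,2\mu+n\lambda\}>0$, it follows that
\begin{equation}\label{Phi}
C^{-1}\Phi\le\frac{(Du)^2}{v}+\frac{vu^2}{r^2}\le C\Phi,\qquad \frac{w^2}{v}\le C\Phi .
\end{equation}

Every boundary term at infinity that arises below has the form $r^mh$ with $h\in L^1(\om)$. At each fixed time $r^m=O(1+x)$ by \eqref{r}, so such a term tends to zero along a sequence and can be discarded. In particular, $\io\Phi=\beta\io w^2/v$.

\begin{lemma}\label{ident}
Let $k$ be a continuous, piecewise $C^1$, nonincreasing function on $(0,\infty)$ with $k(1)=1$, and let
\[
U_k=R(v-\ln v-1)+\frac{u^2}{2}+c_v\int_1^\te(1-k(s))\,ds\ge0 .
\]
Then
\begin{equation}\label{k}
\frac{d}{dt}\io U_k+\io\Big(k(\te)\Phi-\ka k'(\te)\frac{(D\te)^2}{v}\Big)=R\io\big(\te k(\te)-1\big)\frac wv .
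\end{equation}
\end{lemma}

\pf Multiply the equations \eqref{sys} by $R(1-1/v)$, $u$ and $1-k(\te)$, respectively, and write the second one as $u_t=D(\sigma+R)$. Integration gives
\begin{align*}
\frac{d}{dt}\io R(v-\ln v-1)&=\io\Big(R-\frac Rv\Big)w,\\
\frac{d}{dt}\io\frac{u^2}{2}&=-\io\Phi+\io(p-R)w,\\
\frac{d}{dt}\io c_v\int_1^\te(1-k)&=\ka\io k'(\te)\frac{(D\te)^2}{v}+\io(1-k(\te))(\Phi-pw).
\end{align*}
The sum of these is \eqref{k}. \epf

For $k(\te)=1/\te$ the right side of \eqref{k} vanishes. We recover the usual entropy estimate
\begin{equation}\label{ent}
\sup_{t\ge0}\io U+\int_0^\infty V(t)\,dt\le C,\qquad V(t)=\io\Big(\frac{\Phi}{\te}+\frac{\ka(D\te)^2}{v\te^2}\Big),
\end{equation}
where $U=R(v-\ln v-1)+u^2/2+c_v(\te-\ln\te-1)$. In particular $\|u\|\le C$.

For $y>0$ we have $y+|\ln y|\le3(y-\ln y)$, and for $y\ge2$ we have $y\le C(y-\ln y-1)$. Hence \eqref{ent} and Jensen's inequality show that, for all $t$ and every interval $I\subset\om$ of length one,
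\begin{equation}\label{loc}
\int_I\big(v+\te+|\ln v|+|\ln\te|\big)\le C,\qquad \int_Iv\ge C^{-1},\qquad \int_{\{\te>2\}}\te\le C .
\end{equation}

\begin{lemma}\label{point}
For almost every $t$,
\begin{equation}\label{hot}
\te(x,t)\le C\|v(t)\|_\infty V(t)\qquad\text{wherever }\te(x,t)\ge4 .
\end{equation}
Moreover, for every $t\ge1$,
\begin{equation}\label{good}
\operatorname{meas}\Big\{s\in[t-1,t]:\ \inf_\om\te(\cdot,s)\ge C^{-1}\Big\}\ge\frac12 .
\end{equation}
\end{lemma}

\pf Since $\te\to1$ at infinity and $r\ge1$, the Cauchy--Schwarz inequality and \eqref{loc} give
\[
(\sqrt\te-\sqrt2)_+^2\le\Big(\int_{\{\te>2\}}\frac{|\te_x|}{\sqrt\te}\Big)^2\le CV\int_{\{\te>2\}}v\te\le C\|v\|_\infty V ,
\]
which implies \eqref{hot}. In the same way, on each unit interval $I$,
\[
|\ln\te|\le\int_I|\ln\te|+\int_I\frac{|\te_x|}{\te}\le C+CV^{1/2}.
\]
By \eqref{ent} and Chebyshev's inequality, $V\le C$ on at least half of $[t-1,t]$. This proves \eqref{good}. \epf

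\section{Uniform bounds of $v(x,t)$}

\begin{lemma}\label{vb}
We have $C^{-1}\le v\le C$ on $\overline\om\times[0,\infty)$.
\end{lemma}

\pf \emph{Step 1. An ordinary differential equation.} Let $j\ge0$ be an integer, $x\in[j,j+1]$, $I=[j+1,j+2]$ and $\varphi(y)=\min\{1,(j+2-y)_+\}$. By \eqref{eq} and \eqref{r}, $\sigma_x=(r^{-m}u)_t+mr^{-n}u^2$. Integrating this against $\varphi$ over $(x,\infty)$, we find
\[
\int_I\sigma-\sigma(x,t)=\partial_t\int_x^\infty\varphi r^{-m}u+m\int_x^\infty\varphi r^{-n}u^2 .
\]
Insert $\sigma=\beta(\ln v)_t-p$ and define
\begin{gather*}
B(x,t)=\exp\Big\{\int_I\ln v-\frac1\beta\int_x^\infty\varphi r^{-m}u\Big\},\\
P(t)=\frac1\beta\int_Ip,\qquad q(x,t)=\frac m\beta\int_x^\infty\varphi r^{-n}u^2 .
\end{gather*}
Then $z=v/B$ satisfies $(\ln z)_t=p/\beta-P-q$, that is,
\begin{equation}\label{ode}
z_t+(P+q)z=\frac{R\te}{\beta B}.
\end{equation}
From $\|u\|\le C$, \eqref{loc} and Jensen's inequality we get, uniformly in $j$,
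\begin{equation}\label{coef}
C^{-1}\le B\le C,\qquad 0\le q\le C,\qquad P\ge\frac R\beta\exp\int_I(\ln\te-\ln v)\ge C^{-1}.
\end{equation}

\emph{Step 2. The upper bound.} By \eqref{hot}, \eqref{ode} and \eqref{coef}, $z_t+C^{-1}z\le C+C\|v\|_\infty V$. Therefore
\[
\|v(t)\|_\infty\le C+C\int_0^tV(s)\|v(s)\|_\infty\,ds ,
\]
and Gronwall's inequality with \eqref{ent} yields $v\le C$.

\emph{Step 3. The lower bound.} The function $Z(t)=\int_j^{j+1}z\,dx$ lies between $C^{-1}$ and $C$ by \eqref{loc}. Integrating \eqref{ode} in $x$ gives $Z'+PZ\le C$. With $s=(t-1)_+$, it follows that $\int_s^tP\le C$, and hence $\int_s^t(P+q)\le C$. Solving \eqref{ode} on $[s,t]$, we obtain
\[
v(x,t)\ge C^{-1}\Big(v(x,s)+\int_s^t\te(x,\tau)\,d\tau\Big).
\]
If $t\le1$, the first term is $v_0(x)\ge C^{-1}$. If $t\ge1$, the second term is at least $C^{-1}$ by \eqref{good}. \epf

From now on the bounds of $v$ are used without comment. Put $H(t)=\io\Phi$. Since $(u/r)_x=r^{-n}(Du-vu/r)$, \eqref{Phi} gives
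\begin{equation}\label{H}
\|Du\|^2+\|w\|^2+\|u/r\|^2+\|u/r\|_\infty^2\le CH,\qquad H\le C(1+\|Du\|^2).
\end{equation}

\section{Lower bound and dissipation estimate for $\te(x,t)$}

\begin{lemma}\label{low}
We have $\te\ge C^{-1}$ on $\overline\om\times[0,\infty)$.
\end{lemma}

\pf By \eqref{Phi} and Young's inequality, $\Phi-pw\ge-c_vK\te^2$ for some $K$. Given $t$, \eqref{data} and \eqref{good} provide a time $s\in[(t-1)_+,t]$ with $\te(\cdot,s)\ge\delta$, where $\delta\in(0,1/2]$ has the same dependence as $C$. Let
\[
\ell(\tau)=\big(\delta^{-1}+K(\tau-s)\big)^{-1},\qquad\text{so that}\quad \ell'=-K\ell^2 .
\]
On the set $\{\te<\ell\}$,
\[
c_v(\ell-\te)_\tau-\ka L(\ell-\te)\le c_vK(\te^2-\ell^2)\le0 .
\]
Multiplying by $(\ell-\te)_+$, which vanishes for large $x$, we see that $\|(\ell-\te)_+\|$ is nonincreasing on $[s,t]$. It is zero at time $s$. Thus $\te(\cdot,t)\ge\ell(t)\ge(\delta^{-1}+K)^{-1}$. \epf

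The next lemma replaces the $L^2$ estimate of the temperature in \cite{L}.

\begin{lemma}\label{key}
We have
\begin{equation}\label{diss}
\int_0^\infty H(t)\,dt+\int_0^\infty\!\!\io\frac{(D\te)^2}{\te^{3/2}}\le C .
\end{equation}
\end{lemma}

\pf Apply Lemma \ref{ident} with
\[
k(\te)=\frac1\te\quad(\te\le4),\qquad k(\te)=\frac16\Big(1+\frac1{\sqrt\te}\Big)\quad(\te\ge4).
\]
Then $k\ge1/6$, $-k'\ge\te^{-3/2}/12$ and $0\le U_k\le U$. The factor $\te k-1$ vanishes for $\te\le4$ and lies in $[0,\te]$ for $\te\ge4$. So \eqref{k} and \eqref{H} give
\[
\frac{d}{dt}\io U_k+\frac H6+\frac{\ka}{12}\io\frac{(D\te)^2}{v\te^{3/2}}\le C\int_{\{\te>4\}}\te|w|\le\frac H{12}+C\int_{\{\te>4\}}\te^2 .
\]
By \eqref{hot} and \eqref{loc}, the last integral is at most $CV\int_{\{\te>2\}}\te\le CV$. Integration in time and \eqref{ent} finish the proof. \epf

\section{Estimates on derivatives}

Fix $T>0$ and let $M=\sup_{\om\times[0,T]}\te$, so that $1\le M<\infty$. From \eqref{diss},
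\begin{equation}\label{M}
\int_0^T\!\!\io\frac{(D\te)^2}{\te}\le CM^{1/2},\qquad\int_0^T\|D\te\|^2\le CM^{3/2}.
\end{equation}

\begin{lemma}\label{vx}
The function $\eta=Dv/v$ satisfies
\begin{equation}\label{eta}
\sup_{[0,T]}\|\eta\|^2+\int_0^T\!\!\io\te\eta^2\le CM^{1/2}.
\end{equation}
\end{lemma}

\pf We have $\eta_t=D(w/v)+m(u/r)\eta$ and $Dp=RD\te/v-p\eta$. The momentum equation therefore gives
\[
(\beta\eta-u)_t=\frac{RD\te}{v}+\Big(\beta m\frac ur-p\Big)\eta .
\]
This is a linear ordinary differential equation for $\beta\eta-u$, with bounded coefficients on $[0,T]$ and with data in $L^2(\om)$. Hence $\eta\in H^1(0,T;L^2(\om))$, and we may differentiate $Y=\io(\beta\eta^2/2-u\eta)$. Using $Y'=\io\eta(\beta\eta-u)_t-\io u\eta_t$ and $-\io uD(w/v)=\io w^2/v$, we get
\[
Y'+\io p\eta^2=\io\Big(\frac{R\eta D\te}{v}+\frac{w^2}{v}+m\frac ur\,\eta(\beta\eta-u)\Big).
\]
By \eqref{H}, the last term contributes at most $CH^{1/2}\|\eta\|(1+\|\eta\|)$. By Lemma \ref{low}, $\|\eta\|^2\le C\io p\eta^2$. Young's inequality now yields
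\[
Y'+\frac12\io p\eta^2\le C\io\frac{(D\te)^2}{\te}+CH(1+\|\eta\|^2).
\]
Since $\|u\|\le C$, the quantity $Y+K$ is comparable to $1+\|\eta\|^2$ for a suitable $K$. Gronwall's inequality, \eqref{diss} and \eqref{M} give \eqref{eta}. \epf

A direct computation with $Dr=v$ shows that
\begin{equation}\label{L}
Lf=D\Big(\frac{Df}{v}\Big)+\frac mrDf=\frac{r^{2m}f_{xx}-\eta Df}{v}+\frac{2m}{r}Df .
\end{equation}
The first equality bounds $\|(Df/v)_x\|$ by $C(\|Df\|+\|Lf\|)$, so
\begin{equation}\label{sob}
\|Df\|_\infty^2\le C\|Df\|\big(\|Df\|+\|Lf\|\big).
\end{equation}
It also gives $D(w/v)=Lu-mvu/r^2$. Thus both $f=u$ and $f=\te-1$ solve an equation
\begin{equation}\label{heat}
f_t-\nu Lf=g,
\end{equation}
with $f=0$ or $f_x=0$ at $x=0$, where
\begin{equation}\label{g}
\begin{aligned}
&\nu=\beta,&&g=p\eta-\frac{RD\te}{v}-\frac{\beta mvu}{r^2}&&\text{for }f=u,\\
&\nu=\frac{\ka}{c_v},&&g=\frac{\Phi-pw}{c_v}&&\text{for }f=\te-1 .
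\end{aligned}
\end{equation}
By Theorem \ref{t1}, $Df\in L^2(0,T;H^1(\om))$ in both cases. Lemma \ref{vx} and \eqref{L} then show that $Lf$, and hence $g$, belongs to $L^2(0,T;L^2(\om))$.

\begin{lemma}\label{par}
In both cases of \eqref{g},
\begin{equation}\label{reg}
\sup_{[0,T]}\|Df\|^2+\int_0^T\|Lf\|^2\le C+C\int_0^T\big(\|g\|^2+\|Df\|^2\big).
\end{equation}
\end{lemma}

\pf The coefficient $A=r^{2m}/v$ satisfies $A_t=(2mu/r-w/v)A$. Multiplication of \eqref{heat} by $-2Lf$ gives\footnote{To justify this, write the increment of $\io Af_x^2$ between $t$ and $t'$ as
\[
-\io[Lf(t')+Lf(t)][f(t')-f(t)]+\io[A(t')-A(t)]f_x(t')f_x(t),
\]
divide by $t'-t$, and let $t'\to t$ in the sense of distributions. The initial value is attained because $Df\in C([0,T];L^2(\om))$, by the standard trace theorem for $f_t,\,r^{2m}f_{xx},\,Df\in L^2(0,T;L^2(\om))$; note that $r(x,t)$ is comparable to $r(x,0)$ on $[0,T]$.}
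\[
\frac{d}{dt}\io\frac{(Df)^2}{v}+2\nu\|Lf\|^2=-2\io gLf+\io\Big(\frac{2mu}{r}-\frac wv\Big)\frac{(Df)^2}{v}.
\]
By \eqref{H} and \eqref{sob}, the last integral is at most
\[
CH^{1/2}\|Df\|\,\|Df\|_\infty\le CH^{1/2}\|Df\|\big(\|Df\|+\|Lf\|\big).
\]
Consequently
\[
\frac{d}{dt}\io\frac{(Df)^2}{v}+\nu\|Lf\|^2\le C\big(\|g\|^2+\|Df\|^2\big)+CH\|Df\|^2 ,
\]
and \eqref{reg} follows from Gronwall's inequality and \eqref{diss}. \epf

\begin{lemma}\label{both}
We have
\begin{align}
\sup_{[0,T]}\|Du\|^2+\int_0^T\big(\|Lu\|^2+\|u_t\|^2\big)&\le CM^{3/2},\label{ux}\\
\sup_{[0,T]}\|D\te\|^2+\int_0^T\big(\|L\te\|^2+\|\te_t\|^2\big)&\le CM^{9/4}.\label{tx}
\end{align}
\end{lemma}

\pf For $f=u$, the estimates \eqref{H}, \eqref{diss}, \eqref{M} and \eqref{eta} give
\[
\int_0^T\big(\|g\|^2+\|Du\|^2\big)\le C\int_0^T\Big(M\io\te\eta^2+\|D\te\|^2+H\Big)\le CM^{3/2}.
\]
So \eqref{ux} follows from Lemma \ref{par} and \eqref{heat}.

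By \eqref{H} and \eqref{ux}, $\sup_{[0,T]}H\le CM^{3/2}$. Also, by \eqref{Phi}, \eqref{H}, \eqref{sob} and \eqref{diss},
\[
\int_0^T\|\Phi\|_\infty\le C\int_0^T\big(H+H^{1/2}\|Lu\|\big)\le CM^{3/4}.
\]
Since $\|\Phi\|^2\le H\|\Phi\|_\infty$, we obtain for $f=\te-1$
\[
\int_0^T\big(\|g\|^2+\|D\te\|^2\big)\le C\int_0^T\big(H\|\Phi\|_\infty+M^2H+\|D\te\|^2\big)\le CM^{9/4}.
\]
A second application of Lemma \ref{par} and \eqref{heat} proves \eqref{tx}. \epf

\begin{corollary}[Upper bound of $\te$]\label{up}
We have $M\le C$.
\end{corollary}

\pf By \eqref{loc},
\[
(\te-2)_+^{3/2}\le\frac32\int_{\{\te>2\}}\te^{1/2}|\te_x|\le C\|D\te\| .
\]
Together with \eqref{tx}, this gives $(M-2)_+^3\le CM^{9/4}$. \epf

\section{Proof of Theorem \ref{t2}}

Lemmas \ref{vb} and \ref{low} and Corollary \ref{up} prove \eqref{main2}. They also show that \eqref{M}, \eqref{eta}, \eqref{ux} and \eqref{tx} hold with $T=\infty$ and with a constant on the right side.

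In view of \eqref{main2}, $U$ is comparable to $|(v-1,u,\te-1)|^2$. The supremum in \eqref{main1} is therefore bounded by \eqref{ent}, \eqref{eta}, \eqref{ux} and \eqref{tx}. For $f=u$ or $\te-1$, the formulas \eqref{L} and \eqref{sob} and the bound $\|\eta\|\le C$ give
\[
\|r^{2m}f_{xx}\|\le C\big(\|Lf\|+\|Df\|+\|\eta\|\,\|Df\|_\infty\big)\le C\big(\|Lf\|+\|Df\|\big).
\]
The right side is bounded in $L^2(0,\infty)$, which completes the proof of \eqref{main1}.

Finally, let $f$ be any one of $v-1$, $u$, $\te-1$. Recalling that $v_t=w$ and $\te\ge C^{-1}$, we have shown that
\[
\sup_{t\ge0}\|f(t)\|_{H^1(\om)}^2+\int_0^\infty\big(\|f_x\|^2+\|f_t\|^2\big)dt\le C .
\]
Hence $\|f\|_\infty^4\le4\|f\|^2\|f_x\|^2$ is integrable over $(0,\infty)$, while
\[
\|f(t)-f(s)\|_\infty^2\le C\|f(t)-f(s)\|\le C|t-s|^{1/2}.
\]
A uniformly continuous function whose fourth power is integrable on $(0,\infty)$ tends to zero. Thus $\|f(t)\|_\infty\to0$ as $t\to\infty$, which is \eqref{main3}. \epf

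\end{document}
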